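\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rmH}{H}
\DeclareMathOperator{\thick}{thick}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Dperf}{\Der^{\mathrm{perf}}}
\newcommand{\hTY}{\cT^{\wedge}_Y}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hunit}{\hat{\unit}_Y}

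\title{Perfect complexes, completion and brutal truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balmer and Sanders determined when the dualizable derived $I$-complete complexes over a commutative ring are the perfect complexes over its $I$-adic completion. We give a short proof of their theorem. The main step is that a complex which is perfect modulo~$I$ has a null-homotopic endomorphism that becomes invertible once we complete and then kill the unit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring~$R$ and a sequence $\underline{s}=(s_1,\ldots,s_r)$ in~$R$, generating an ideal~$I$ with vanishing locus $Y\subseteq\Spec(R)$. Two completions are attached to these data. Commutative algebra provides the ring $\hat R=\lim_n R/I^n$. Tensor-triangular geometry provides a localization $(-)^\wedge_Y\colon\cT\to\hTY$ of the derived category $\cT=\Der(R)$ onto the tt-category of $Y$-complete complexes, whose unit we denote by~$\hunit$. One would like to recognize the perfect complexes over~$\hat R$ as the subcategory $(\hTY)^d$ of dualizable objects in~$\hTY$.

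Benson--Iyengar--Krause--Pevtsova~\cite{BIKP} did this for the maximal ideal of a noetherian local ring, and Balmer--Sanders~\cite{BS} settled the general case. Their answer involves the Koszul complex $k=\bigotimes_{i=1}^r\cone(s_i\colon R\to R)$. They call $\underline{s}$ \emph{Koszul-complete} when the canonical map $k\to\hat R\otimes_R k$ is a quasi-isomorphism, which is automatic for noetherian~$R$. Here is their theorem~\cite[Theorems~1.6 and~5.1]{BS}.

\begin{Thm}[Balmer--Sanders; see Theorem~\ref{Thm:main}]
\label{Thm:intro}
For any~$R$ and~$\underline{s}$ as above, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item The sequence $\underline{s}$ is Koszul-complete.
\item Some tt-equivalence $(\hTY)^d\cong\Dperf(\hat R)$ identifies the functors $(-)^\wedge_Y$ and $\hat R\otimes_R-$ on~$\Dperf(R)$.
\item The ring objects $\hunit$ and $\hat R$ of $\Der(R)$ are isomorphic.
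\end{enumerate}
\end{Thm}

The difficulty is to show that every dualizable object of~$\hTY$ is built from the unit by cones and retracts. This generation statement is also known for complete connective ring spectra; see Naumann--Pol~\cite[\S\,11]{NP} and, for perfect modules in formal geometry, Lurie~\cite[\S\,8.3]{SAG}. Maillard--\v{S}\v{t}ov\'i\v{c}ek~\cite{MS} prove an analogue for noetherian tt-categories with a strong generator.

The customary argument removes one cell at a time. One shows that the complex is bounded on the right, controls its lowest homology by a Nakayama lemma for complete objects, and maps a projective module onto that homology. One then inducts on the size of the reduction modulo~$I$, measured by total rank in~\cite{BIKP} and by amplitude in~\cite{BS}. Outside the local case, projective modules must also be lifted from~$R/I$. In~\cite{BS}, the control of the lowest homology comes from a Mittag-Leffler analysis of a tower of Koszul complexes, after a separate reduction to the case $R=\hat R$.

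Our proof uses none of these steps. Take a projective resolution~$F$ of a complex that is perfect modulo~$I$. The identity of $F/IF$ is homotopic to a map of finite rank. Lift the \emph{homotopy} to an arbitrary degree-one map~$h$ on~$F$, and consider the null-homotopic endomorphism
\[
w=\partial h+h\partial .
\]
Modulo~$I$, it is the identity in almost all degrees, and it differs from the identity by a map of finite rank in the others. Completion inverts maps that are invertible modulo~$I$, and killing the unit kills maps of finite rank. After these two operations, the five lemma makes $w$ invertible. As $w$ is also zero, $F$ has disappeared, which is what we wanted. This is Theorem~\ref{Thm:key}. It holds for every ideal and involves no limit.

The idea comes from Fredholm theory, where $h$ would be called a parametrix. In algebraic $K$-theory, finite domination of a complex is similarly detected in a quotient category; see Carlsson--Pedersen~\cite{CarlssonPedersen} and C\'ardenas--Pedersen~\cite{CardenasPedersen}. Clausen--Scholze~\cite[Lecture~IX]{CS} study dualizable objects over analytic rings through the cones of maps $1-f$ with $f$ of trace class. We claim novelty only for the argument of Theorem~\ref{Thm:key} and the resulting proof of Theorem~\ref{Thm:intro}. The comparison of~$\hunit$ with~$\hat R$ is formal, as it already is in~\cite{BS}.

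In Section~\ref{sec:completion} we describe completion in terms of reduction modulo~$I$. Section~\ref{sec:dualizable} contains the argument just sketched, and Section~\ref{sec:main} deduces Theorem~\ref{Thm:intro}. Beyond the textbook facts in Recollections~\ref{Rec:complexes} and~\ref{Rec:completion}, the proof is self-contained.

\section{Completion and reduction}
\label{sec:completion}

\begin{Not}
Complexes are indexed homologically, and an undecorated~$\otimes$ is derived. We write $\thick(x)$ for the thick subcategory generated by an object~$x$. We set $\bar R=R/I$ and denote by $\iota^*\colon\Der(R)\to\Der(\bar R)$ the derived extension of scalars. It is a tt-functor, left adjoint to restriction of scalars.
\end{Not}

\begin{Rec}
\label{Rec:complexes}
Let $A$ be a commutative ring. The category $\Dperf(A)$ is idempotent-complete, and it coincides both with $\thick(A)$ and with the subcategory of dualizable objects in~$\Der(A)$; see~\cite{BN} and~\cite[Tags~07LT and~0FPV]{Stacks}.

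A complex is \emph{K-projective} if every map from it to an acyclic complex is null-homotopic. Such complexes form a triangulated subcategory of the homotopy category, which embeds fully faithfully in~$\Der(A)$ and contains the right-bounded complexes of projectives. Ordinary extension of scalars preserves them and computes the derived one. Every object of~$\Der(A)$ is represented by a K-projective complex of projective modules. See~\cite{Spaltenstein,BN}.
\end{Rec}

\begin{Rec}
\label{Rec:completion}
Let $\cT^c_Y$ be the category of perfect complexes supported on~$Y$. By Thomason's classification~\cite[Theorem~3.15]{Thomason}, it is generated as a thick subcategory by any perfect complex with support exactly~$Y$, such as the dual~$k^\vee$ of the Koszul complex. By definition,
\[
\hTY=\cN^\perp,\qquad\text{where}\qquad\cN=(\cT^c_Y)^\perp
\]
and $\perp$ denotes the right orthogonal in $\cT=\Der(R)$. The objects of~$\hTY$ are called \emph{complete}. They form a thick subcategory closed under products.

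The inclusion $\hTY\subseteq\cT$ has a left adjoint $(-)^\wedge_Y$, which we abbreviate to~$q$. It identifies $\hTY$ with the Verdier quotient of~$\cT$ by the $\otimes$-ideal~$\cN$, and this defines the tensor product of~$\hTY$. See~\cite[Theorem~3.3.5]{HPS} and~\cite[Chapter~9]{Neeman}. Thus $q$ is an essentially surjective tt-functor with kernel~$\cN$, through which every tt-functor vanishing on~$\cN$ factors. Moreover,
\begin{equation}
\label{eq:hom}
q\colon\Hom(t,x)\to\Hom(qt,qx)\quad\text{is bijective whenever $x$ is complete.}
\end{equation}
The object $\hunit=q(R)$ is a ring object of~$\cT$. Its unit is the adjunction map $\lambda\colon R\to\hunit$, and $q(\lambda)$ is invertible.

The quotient $\cT/\cN$ is also realized by the tt-category $\Der_Y(R)$ of complexes supported on~$Y$. In that model $q$ becomes $e_Y\otimes-$, where $e_Y$ is the unit of~$\Der_Y(R)$; see~\cite{DG} and~\cite[Theorem~3.3.5]{HPS}.
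\end{Rec}

The next two lemmas are standard. Both use that $k$ is a finite extension of shifted $\bar R$-modules, namely of its homology modules: indeed, each~$s_i$ acts null-homotopically on~$k$.

\begin{Lem}
\label{Lem:kernel}
We have $\cN=\Ker(k\otimes-)=\Ker(\iota^*)$.
\end{Lem}

\begin{proof}
The first equality follows from $\cT^c_Y=\thick(k^\vee)$ and $\Hom(\Sigma^ik^\vee,u)\cong\rmH_i(k\otimes u)$. The complex $\bar R\otimes_Rk$ has zero differential and has $\bar R$ as a summand. So $\iota^*u$ is a summand of $\iota^*(k\otimes u)$, and $k\otimes u=0$ forces $\iota^*u=0$. Conversely, if $\iota^*u=0$ then $M\otimes u\cong M\otimes^{\mathrm L}_{\bar R}\iota^*u=0$ for every $\bar R$-module~$M$, and therefore $k\otimes u=0$.
\end{proof}

\begin{Lem}
\label{Lem:complete}
The objects $k$ and $\hat R$ of~$\Der(R)$ are complete.
\end{Lem}

\begin{proof}
Every $\bar R$-module~$M$ is complete, since $\Hom_{\Der(R)}(u,M)\cong\Hom_{\Der(\bar R)}(\iota^*u,M)$ vanishes for $u\in\cN$ by Lemma~\ref{Lem:kernel}. Taking finite extensions, we see that $k$ and all the~$R/I^n$ are complete. The maps $R/I^{n+1}\to R/I^n$ are onto, so there is an exact sequence $0\to\hat R\to\prod_nR/I^n\to\prod_nR/I^n\to0$. Hence $\hat R$ is complete.
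\end{proof}

\section{Dualizable objects and brutal truncation}
\label{sec:dualizable}

We come to the main step. Here the ideal~$I$ could be arbitrary.

\begin{Thm}
\label{Thm:key}
Let $Q\colon\Der(R)\to\cQ$ be an exact functor of triangulated categories that vanishes on~$R$ and on~$\Ker(\iota^*)$. Then $Q(d)=0$ for every $d\in\Der(R)$ such that $\iota^*d$ is perfect.
\end{Thm}

\begin{proof}
Represent $d$ by a K-projective complex $(F,\partial)$ of projective modules, and let a bar denote ordinary reduction modulo~$I$. The K-projective complex~$\bar F$ represents~$\iota^*d$. It is therefore homotopy equivalent to a complex~$P$ of finitely generated projective $\bar R$-modules, concentrated in some finite interval of degrees~$[a,b]$. In particular, $\id_{\bar F}$ is homotopic to a composite $\bar F\to P\to\bar F$. Lift the components of such a homotopy to maps $h_n\colon F_n\to F_{n+1}$ and put $w=\partial h+h\partial$. Then $w\colon F\to F$ is a null-homotopic chain map, and
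\begin{equation}
\label{eq:w}
\id-\bar w_n\colon\bar F_n\to\bar F_n\quad\text{factors through $P_n$ for every $n$.}
\end{equation}
Since $Q(w)=0$, it suffices to prove that $Q(w)$ is invertible.

The brutal truncations form a finite filtration by subcomplexes
\[
0\subseteq F_{<a}\subseteq F_{\le a}\subseteq\cdots\subseteq F_{\le b}\subseteq F
\]
which is preserved by~$w$. By the five lemma, we only need $Q$ to invert the map induced by~$w$ on each of the layers
\[
F_{<a},\qquad\Sigma^nF_n\quad(a\le n\le b),\qquad F_{>b}.
\]
Each layer~$L$ is K-projective. For $F_{<a}$ this follows from the degreewise split exact sequence $F_{<a}\to F\to F_{\ge a}$, and the other layers are right-bounded. Consequently, an endomorphism~$v$ of~$L$ with $\bar v=\id$ has its cone in $\Ker(\iota^*)$, so that $Q(v)$ is invertible. By~\eqref{eq:w}, this takes care of the two outer layers.

Now let $a\le n\le b$. By~\eqref{eq:w}, the map $\id-\bar w_n$ factors through a finite free module~$\bar R^m$. As $F_n$ and $R^m$ are projective, we can lift both factors and obtain a composite $\varphi\colon F_n\to R^m\to F_n$ such that $w_n+\varphi$ reduces to the identity. Thus $Q(w_n+\varphi)$ is invertible. But $Q(\varphi)=0$ because $Q(R)=0$. So $Q(w_n)$ is invertible.
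\end{proof}

\begin{Rem}
The truncation is needed because the finite-rank corrections~$\varphi$ have no reason to commute with~$\partial$. On a layer concentrated in one degree, that requirement is empty.
\end{Rem}

\begin{Cor}
\label{Cor:generation}
Every dualizable object of~$\hTY$ belongs to $\thick(\hunit)$.
\end{Cor}

\begin{proof}
Let $d\in\cT$ be such that $q(d)$ is dualizable. By Lemma~\ref{Lem:kernel}, the functor~$\iota^*$ is the composite of~$q$ and a tt-functor $\hTY\to\Der(\bar R)$. Hence $\iota^*d$ is dualizable, that is, perfect. By the same lemma, Theorem~\ref{Thm:key} applies to the composite
\[
\cT\xrightarrow{\ q\ }\hTY\longrightarrow\hTY/\thick(\hunit).
\]
So $q(d)$ vanishes in the quotient, which means that it lies in $\thick(\hunit)$.
\end{proof}

\section{Main results}
\label{sec:main}

Write $\eta\colon R\to\hat R$ for the canonical ring homomorphism, $f^*\colon\Der(R)\to\Der(\hat R)$ for derived extension of scalars along~$\eta$, and $f_*$ for restriction of scalars.

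\begin{Thm}
\label{Thm:main}
Let $R$ be a commutative ring, let $\underline{s}$ be a finite sequence generating an ideal~$I$, and let $Y=V(I)$. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item The sequence $\underline{s}$ is Koszul-complete.
\item There is a tt-equivalence~$E$ for which the triangle
\[
\xymatrix@R=1.5em{
&\Dperf(R)\ar[ld]_-{(-)^\wedge_Y}\ar[rd]^-{f^*}\\
(\hTY)^d\ar[rr]^-{E}&&\Dperf(\hat R)
}
\]
commutes up to natural isomorphism.
\item[\rm(ii$'$)] The same holds with $\Der_Y(R)^d$ and $e_Y\otimes-$ in place of $(\hTY)^d$ and $(-)^\wedge_Y$.
\item The ring objects $\hunit$ and $\hat R$ of $\Der(R)$ are isomorphic.
\end{enumerate}
When they hold, there is a canonical choice of~$E$, whose inverse is restriction of scalars.
\end{Thm}

\begin{proof}
Conditions (ii) and~(ii$'$) express the same statement in the two models of~$\cT/\cN$ from Recollection~\ref{Rec:completion}. Condition~(i) says that $\eta\otimes k$ is invertible. By Lemma~\ref{Lem:kernel}, it is therefore equivalent to the invertibility of~$q(\eta)$. We use it in this form.

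\smallskip
(iii)$\Rightarrow$(i): An isomorphism of ring objects carries the unit~$\lambda$ to the unit~$\eta$, and $q(\lambda)$ is invertible.

\smallskip
(i)$\Rightarrow$(iii): As $\hat R$ is complete (Lemma~\ref{Lem:complete}), we have $\eta=\theta\lambda$ for a unique map $\theta\colon\hunit\to\hat R$. By~(i), $q(\theta)$ is invertible. Hence so is~$\theta$, its source and target being complete. To see that $\theta$ is multiplicative, we must compare two maps $\hunit\otimes\hunit\to\hat R$. Both give~$\eta$ when precomposed with $\lambda\otimes\lambda$. Since $q(\lambda\otimes\lambda)$ is invertible, they agree by~\eqref{eq:hom}.

\smallskip
(ii)$\Rightarrow$(i): As $k$ is complete (Lemma~\ref{Lem:complete}), the functor~$q$ is bijective on $\Hom(\Sigma^iR,k)$ for all~$i$, by~\eqref{eq:hom}. So the same is true of $f^*\cong Eq$. The map induced by~$f^*$ on this group is the canonical map $\rmH_i(k)\to\rmH_i(\hat R\otimes_Rk)$.

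\smallskip
(i)$\Rightarrow$(ii): Consider the exact functor
\[
\Phi=qf_*\colon\Dperf(\hat R)\to\hTY .
\]
For $y\in\Dperf(\hat R)$, the complex $f_*y$ lies in $\thick(\hat R)$ and is thus already complete, by Lemma~\ref{Lem:complete}. So $\Phi$ is just restriction of scalars.

Like~$f_*$, the functor~$\Phi$ is lax symmetric monoidal. Its unit map is~$q(\eta)$, which is invertible. By the unit axiom, the structure map $\Phi x\otimes\Phi y\to\Phi(x\otimes y)$ is then invertible for $x=\hat R$, hence for all $x$ in $\thick(\hat R)=\Dperf(\hat R)$. So $\Phi$ is a tt-functor, and in particular it takes values in~$(\hTY)^d$. For $c\in\Dperf(R)$, the unit $c\to f_*f^*c$ is $\eta\otimes c$. Applying~$q$ to it gives an isomorphism of tt-functors $q\cong\Phi f^*$.

Under this isomorphism, the map $\Hom(f^*c,y)\to\Hom(\Phi f^*c,\Phi y)$ induced by~$\Phi$ becomes the composite
\[
\Hom(f^*c,y)\cong\Hom(c,f_*y)\xrightarrow{\ q\ }\Hom(qc,qf_*y),
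\]
which is bijective by~\eqref{eq:hom}. The objects $f^*c$ generate $\Dperf(\hat R)$ as a thick subcategory, so $\Phi$ is fully faithful. Since $\Dperf(\hat R)$ is idempotent-complete, the essential image of~$\Phi$ is then thick. It contains~$\hunit$, and therefore all of~$(\hTY)^d$ by Corollary~\ref{Cor:generation}. We take for~$E$ an inverse of $\Phi\colon\Dperf(\hat R)\to(\hTY)^d$.
\end{proof}

We also recover~\cite[Corollary~5.2]{BS}.

\begin{Cor}
If $R$ is noetherian, the conditions of Theorem~\ref{Thm:main} hold for every~$\underline{s}$. In particular, $\Der_Y(R)^d\cong(\hTY)^d\cong\Dperf(\hat R)$ as tt-categories.
\end{Cor}

\begin{proof}
We check~(i) as in~\cite[Proposition~3.17]{BS}. For noetherian~$R$, the ring~$\hat R$ is flat over~$R$ and $\hat R/I\hat R\cong\bar R$. Since $I$ annihilates~$\rmH_i(k)$, the canonical map $\rmH_i(k)\to\hat R\otimes_R\rmH_i(k)\cong\rmH_i(\hat R\otimes_Rk)$ is bijective.
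\end{proof}

\begin{Rem}
The reader may wonder what became of the lifting of projective modules along $\hat R\to\bar R$. We only ever lifted maps between projectives. This suffices because the cone of~$w$ is $d\oplus\Sigma d$, so the argument produces~$d$ as a retract. That retract is split off at the very end by the idempotent-completeness of~$\Dperf(\hat R)$, a property shared by all rings.
\end{Rem}

\begin{Rem}
Corollary~\ref{Cor:generation} does not assume Koszul-completeness. Hence the two candidates for the small objects of a completion considered in~\cite[Remark~5.4]{BS} agree for every commutative ring. They can differ in other tt-categories, as in $K(1)$-local homotopy theory; see~\cite[\S\,15.1]{HS} and the discussion in~\cite[\S\,1.2]{MS}. Any extension of Theorem~\ref{Thm:key} beyond derived categories will need a substitute for the brutal filtration.
\end{Rem}

\end{document}
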